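\documentclass[reqno,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caG}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\XG}{X^{\mathrm{G}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

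\begin{document}

\title[Tracy-Widom law by moment matching]{Tracy-Widom Law for Real Sample Covariance Matrices with General Population: a Proof by Moment Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q=X^*\Sigma X$, where $X$ is a real $M\times N$ matrix with independent centered entries of variance $1/N$, and $\Sigma$ is a deterministic sub-critical population. Lee and Schnelli proved that the largest eigenvalue of $Q$ has type-1 Tracy-Widom fluctuations if $\Sigma$ is diagonal or $X$ is Gaussian. We give a short proof of their theorem. After a change of variables in the population, we match two moments with a white Wishart matrix of a different aspect ratio and apply Lindeberg's replacement method. No local law for $Q$, optical theorem or Dyson Brownian motion is needed. The only result quoted from random matrix theory is Johnstone's theorem for the white Wishart ensemble.
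\end{abstract}

\maketitle

\section{Introduction}

The largest eigenvalue of a sample covariance matrix is a basic test statistic in high-dimensional inference. To calibrate a test, one needs its limiting law when the dimension and the sample size grow together. In a standard model, the non-zero sample eigenvalues are those of
\begin{equation}\label{eq:Q}
Q=X^*\Sigma X\,,
\end{equation}
where $X$ is a real $M\times N$ matrix with independent centered entries of variance $1/N$ and $\Sigma$ is the population covariance matrix. Let $\mu_1$ be the largest eigenvalue of $Q$, and let $F_1$ be the type-1 Tracy-Widom distribution function~\cite{TW}. Lee and Schnelli~\cite{LS} proved that, for sub-critical $\Sigma$ and explicit $E_+$ and $\gamma_0$,
\begin{equation}\label{eq:intro}
\lim_{N\to\infty}\p\big(\gamma_0N^{2/3}(\mu_1-E_+)\le s\big)=F_1(s)\,,\qquad (s\in\R)\,,
\end{equation}
in each of two cases:
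\begin{itemize}
\item[(1)] $\Sigma$ is diagonal and the entries of $X$ have subexponential tails (Theorem~\ref{thm:main});
\item[(2)] the entries of $X$ are Gaussian (Corollary~\ref{cor:main}).
\end{itemize}
The purpose of this paper is to give an elementary proof of both statements.

We first recall earlier work. For Gaussian $X$ and $\Sigma=I$, the white Wishart case, \eqref{eq:intro} is due to Johnstone~\cite{Jo}. For complex Gaussian $X$ and general $\Sigma$, El Karoui~\cite{EK} and Onatski~\cite{On} obtained the analogous result from determinantal formulas, which are not available for real matrices. Universality with respect to the entries of $X$ was proved in~\cite{PY} for $\Sigma=I$ and in~\cite{BPZ,KY} for general $\Sigma$.

The proof in~\cite{LS} deforms $\Sigma$ continuously to the identity. It starts from the optimal local law for $Q$, computes the derivative of the Green function to fourth order (the decoupling lemma), and cancels the resulting terms with several ``optical theorems''. Fan and Johnstone~\cite{FJ} extended this argument to all regular edges by changing one population eigenvalue at a time. Ding and Yang~\cite{DY} developed an approach to the edge of Gram matrices through Dyson Brownian motion, and Keating and Xu~\cite{KX} treated sums of Gaussian and Laguerre ensembles with Dunkl operators. Recent papers~\cite{CL,MFM,MYZ} allow dependent coordinates. Among them, Ma, Fan and Misiakiewicz~\cite{MFM} obtain a simpler proof of~\eqref{eq:intro} than that of~\cite{LS}. They combine an optimal local law with the theorem of Bourgade and Huang~\cite{BH} that loop equations characterize the Airy point process. The proof below needs neither of these inputs.

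Our argument has three parts. First, we replace the population eigenvalues by the weights $u_\alpha$ defined in~\eqref{eq:weights}. Then $Q-E_+$ is a multiple of
\[
\sum_\alpha\Big(\frac{u_\alpha}{1+u_\alpha}x_\alpha x_\alpha^*-\frac{u_\alpha}{N}\Big)-1\,,
\]
where the $x_\alpha^*$ are the rows of $X$. Adding one summand multiplies the characteristic polynomial, up to a shift and a constant, by $1+u_\alpha w$. Here $w$ is a quadratic form, of size about $N^{-1/3}$ at the edge. The effect on an edge statistic is therefore a power series in $u_\alpha$ with $k$-th coefficient of size about $N^{-k/3}$. The linear term has mean zero, and terms of order four are negligible even after summing over $\alpha$. Only $\sum_\alpha u_\alpha^2$ and $\sum_\alpha u_\alpha^3$ matter.

Second, we match these two sums with those of a white Wishart matrix. This is possible because we let the number of its rows differ from $M$. Once the weights are resampled independently, Lindeberg's method applies. The coefficients of the power series never have to be computed, so no cancellation between them has to be found.

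Third, we insert a smooth cutoff on the Green function into the test function. The replacement estimates then hold for every deterministic background matrix, and no a priori bound on $Q$ is required. The bound on the Green function of $Q$ that we need comes out of the comparison itself.

Several ingredients are adapted from earlier work. Green function comparison at the edge is from~\cite{EYY}, its row-by-row form from~\cite{PY}, and the replacement of single population eigenvalues from~\cite{FJ}. Up to a constant factor, the weights $u_\alpha$ are the quantities that appear in the decoupling lemma and the sum rules of~\cite{LS}. Cutoffs inside the test function of a Lindeberg argument were used by Tao and Vu~\cite{TV}, and an exponential sum as a smooth maximum by Chatterjee~\cite{Ch}. Knowles and Yin~\cite{KY} showed that Green function bounds can be propagated along a comparison. Appendix~\ref{app:white} is a simple instance of the loop equation method for moment bounds; see~\cite{BMP}.

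Section~2 states the results, and Section~3 introduces the weights and the test functions. Section~4 derives the results from a comparison estimate, Proposition~\ref{prop:comp}. Sections~5 and~6 reduce that estimate to two lemmas on a single row, which are proved in Appendices~\ref{app:weight} and~\ref{app:row}. Appendix~\ref{app:white} proves the one bound on white Wishart matrices that we need besides Johnstone's theorem.

\section{Definitions and Main Result}

\subsection{The model}

\begin{definition}\label{def:X}
Fix constants $(c_p)_{p\ge1}$. A random vector $x\in\R^N$ is \emph{admissible} if its entries are independent and
\[
\E x_i=0\,,\qquad \E x_i^2=\frac1N\,,\qquad \E|\sqrt Nx_i|^p\le c_p\,,\qquad (p\ge1)\,.
\]
An $M\times N$ matrix $X$ is admissible if its rows $x_1^*,\dots,x_M^*$ are independent and each $x_\alpha$ is admissible.
\end{definition}

The entries need not be identically distributed. A uniform subexponential tail bound, as assumed in~\cite{LS}, implies the moment bounds. We write $g$ and $\XG$ for a vector and a matrix with independent centered Gaussian entries of variance $1/N$, and we take the $c_p$ large enough for these to be admissible.

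\subsection{The upper edge}

Let $\Sigma\ne0$ be a deterministic real positive semidefinite $M\times M$ matrix with eigenvalues $\sigma_1\ge\dots\ge\sigma_M$. Let $\xi_+$ be the unique solution in $(0,1/\sigma_1)$ of
\begin{equation}\label{eq:xi}
\frac1N\sum_{\alpha=1}^M\Big(\frac{\sigma_\alpha\xi_+}{1-\sigma_\alpha\xi_+}\Big)^2=1\,.
\end{equation}
The upper edge of the deformed Marchenko-Pastur law and the scaling factor are
\begin{equation}\label{eq:constants}
E_+=\frac1{\xi_+}+\frac1N\sum_{\alpha=1}^M\frac{\sigma_\alpha}{1-\sigma_\alpha\xi_+}\,,\qquad
\frac1{\gamma_0^3}=\frac1{\xi_+^3}+\frac1N\sum_{\alpha=1}^M\Big(\frac{\sigma_\alpha}{1-\sigma_\alpha\xi_+}\Big)^3\,.
\end{equation}
We use these formulas only as definitions.

\begin{assumption}\label{ass}
The dimension $M=M(N)$ and the population $\Sigma=\Sigma(N)$ satisfy
\[
\limsup_N M/N<\infty\,,\qquad \limsup_N\sigma_1\xi_+<1\,.
\]
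\end{assumption}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $X$ be admissible, let $\Sigma$ be diagonal, and suppose that Assumption~\ref{ass} holds. Then the largest eigenvalue $\mu_1$ of $Q=X^*\Sigma X$ satisfies
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\p\big(\gamma_0N^{2/3}(\mu_1-E_+)\le s\big)=F_1(s)\,,\qquad (s\in\R)\,.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
If $X=\XG$, then \eqref{eq:main} holds under Assumption~\ref{ass} whether or not $\Sigma$ is diagonal.
\end{corollary}

\begin{remark}
These statements contain the main theorem of~\cite{LS} and its corollary. The further assumptions made there, that $N/M$ converges and that the spectrum of $\Sigma$ is bounded away from $0$ and $\infty$, are not needed. We do not treat complex entries or the joint law of several eigenvalues, which are mentioned as extensions in~\cite{LS}.
\end{remark}

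\section{Preliminaries}

\subsection{Notation}

We fix $K\ge1$ and assume $M\le KN$. Throughout, $N$ is sufficiently large and $A$, $B$ denote real symmetric $N\times N$ matrices. The largest eigenvalue of $A$ is $\lambda_1(A)$. Scalars are identified with multiples of the identity, and $\|\cdot\|_p$ is the $L^p(\p)$ norm. An event holds \emph{with high probability} if its probability is at least $1-N^{-D}$ for every fixed $D$ and $N\ge N_0(D)$. Constants $C$ and thresholds for $N$ may depend on $K$, on $(c_p)$ and on the sequence $(s_N)$ below. They never depend on $A$ or $B$.

Fix a bounded real sequence $(s_N)$ and set
\begin{equation}\label{eq:parameters}
E=s_NN^{-2/3}\,,\quad \eta=N^{-0.68}\,,\quad z=E+\ii\eta\,,\quad \psi=N^{-0.31}\,,\quad\Psi=N^{-0.30}\,,\quad R=N^{0.28}\,.
\end{equation}
Thus $\psi$, $\Psi$ and $1/R$ are slightly larger than $N^{-1/3}$, and $(N\eta)^{-1}=N^{-0.32}=R\Psi^2$. We work at the single spectral parameter $z$ and define
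\[
G(A)=(A-z)^{-1}\,,\qquad m(A)=\frac1N\Tr G(A)\,,\qquad \Lambda(A)=\max_{i,j}|G_{ij}(A)+\delta_{ij}|\,.
\]
The matrix $G=G(A)$ is complex symmetric, has norm at most $1/\eta$, and satisfies the Ward identity
\begin{equation}\label{eq:ward}
\eta\|Gy\|^2=\im y^*Gy\,,\qquad (y\in\R^N)\,.
\end{equation}

We use the classical moment bounds for linear and quadratic forms~\cite[Theorem~2]{Wh}. For admissible $x$, deterministic $y\in\C^N$ and $S\in\C^{N\times N}$, and $p\ge2$,
\begin{equation}\label{eq:whittle}
\Big\|\sum_iy_ix_i\Big\|_p\le \frac{C_p}{\sqrt N}\|y\|\,,\qquad \Big\|x^*Sx-\frac1N\Tr S\Big\|_p\le\frac{C_p}{N}\|S\|_{\HS}\,.
\end{equation}

\subsection{Normal form of $Q$}

For $t\in[0,K]$, $x\in\R^N$ and $u\in[0,K]^M$, let
\begin{equation}\label{eq:H}
Y(t,x)=\frac{t}{1+t}\,xx^*-\frac tN\,,\qquad H(u,X)=\sum_{\alpha=1}^MY(u_\alpha,x_\alpha)-1\,.
\end{equation}
For diagonal $\Sigma$, we may assume $\Sigma_{\alpha\alpha}=\sigma_\alpha$ after permuting the rows of $X$. We define the weights
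\begin{equation}\label{eq:weights}
u_\alpha=\frac{\sigma_\alpha\xi_+}{1-\sigma_\alpha\xi_+}\,,\qquad\text{and}\qquad a=\frac1N\sum_\alpha u_\alpha^3\,.
\end{equation}
By Assumption~\ref{ass}, $u\in[0,K]^M$ for a suitable $K$. Since $\sigma_\alpha\xi_+=u_\alpha/(1+u_\alpha)$, formulas \eqref{eq:xi} and \eqref{eq:constants} become
\begin{equation}\label{eq:normal}
\sum_\alpha u_\alpha^2=N\,,\qquad \xi_+(Q-E_+)=H(u,X)\,,\qquad \frac{\xi_+}{\gamma_0}=(1+a)^{1/3}\,.
\end{equation}

\subsection{The white Wishart ensemble}

Let $n$ be an integer with $N/K^2\le n\le M$, and set
\begin{equation}\label{eq:v}
b=\sqrt{N/n}\,,\qquad r=1+1/b\,,\qquad v=(b,\dots,b,0,\dots,0)\in[0,K]^M\,,
\end{equation}
where $v$ has $n$ non-zero entries. With $g_\alpha^*$ denoting the rows of $\XG$,
\begin{equation}\label{eq:H0}
H_0:=H(v,\XG)=\frac{W-r^2}{r}\,,\qquad W=\sum_{\alpha=1}^ng_\alpha g_\alpha^*\,.
\end{equation}

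Johnstone's theorem~\cite[Theorem~1.1]{Jo} states the following. Let $l_1$ be the square of the largest singular value of an $n\times N$ matrix with independent standard real Gaussian entries. If $n/N\to\phi\in[1,\infty)$, then the distribution function of
\[
\frac{l_1-(\sqrt{n-1}+\sqrt N)^2}{(\sqrt{n-1}+\sqrt N)\big((n-1)^{-1/2}+N^{-1/2}\big)^{1/3}}
\]
converges to $F_1$. Replacing $n-1$ by $n$ does not affect the limit. By transposing and passing to subsequences, the conclusion holds whenever $n/N$ stays in a compact subset of $(0,\infty)$. Since $F_1$ is continuous, in our notation this gives
\begin{equation}\label{eq:johnstone}
\sup_{t\in\R}\Big|\p\big(N^{2/3}\lambda_1(H_0)\le t\big)-F_1\big((1+b)^{-1/3}t\big)\Big|\to0\,.
\end{equation}

We need one more fact about $H_0$. It follows from the local Marchenko-Pastur law, but Appendix~\ref{app:white} gives a short direct proof.

\begin{lemma}\label{lem:white}
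We have $\p(\Lambda(H_0)\le\psi)\to1$.
\end{lemma}

\subsection{Test functions}\label{sec:test}

Consider the smooth step function
\[
h(y)=\int_{-\infty}^y\frac{2\,\dd t}{(1+t^2)^2}=\frac\pi2+\arctan y+\frac y{1+y^2}\,.
\]
The associated eigenvalue count is
\begin{equation}\label{eq:count}
\caN(A):=\Tr h\Big(\frac{A-E}\eta\Big)=\im\Tr\log(z-A)+\eta\re\Tr G(A)\,,
\end{equation}
where $\log$ is the principal branch. The second equality holds eigenvalue by eigenvalue.

Let $Z(A)=(Z_\nu(A))_{0\le\nu\le2N^2}$ be the real vector with $Z_0(A)=\caN(A)$ whose other coordinates are the real and imaginary parts of the numbers $\psi^{-1}(G_{ij}(A)+\delta_{ij})$. Fix a smooth $\theta:\R\to[0,1]$ with $\theta=1$ on $(-\infty,1/2]$ and $\theta=0$ on $[1,\infty)$. For $\kappa\in\{0,1\}$, define
\begin{equation}\label{eq:f}
f_\kappa(A)=\Phi_\kappa(Z(A))\,,\qquad \Phi_\kappa(Z)=\theta(\kappa Z_0)\,\theta(\caC(Z))\,,\qquad \caC(Z)=N^{-3}\sum_{\nu\ge1}\cosh Z_\nu\,.
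\end{equation}
Then $0\le f_1\le f_0\le1$, and $f_0$ is a cutoff on $\Lambda$:
\begin{equation}\label{eq:cutoff}
\Lambda(A)\le\psi\ \Longrightarrow\ f_0(A)=1\,,\qquad\quad f_0(A)\ne0\ \Longrightarrow\ \Lambda(A)\le5\psi\log N<\Psi/4\,.
\end{equation}

We call a smooth function $\Phi$ of any number of real variables \emph{tame} if, throughout its domain,
\[
\sum_{\nu_1,\dots,\nu_k}|\partial_{\nu_1}\cdots\partial_{\nu_k}\Phi|\le C\,,\qquad (1\le k\le4)\,.
\]
By the chain rule, $\Phi\circ\Delta$ is tame if $\Phi$ and all components of $\Delta$ are tame with a common constant. The functions $\Phi_\kappa$ are tame. Indeed, the mixed partial derivatives of $\caC$ vanish, and $\sum_\nu|\partial_\nu^k\caC|\le\caC\le1$ on the support of $\theta(\caC)$.

\begin{lemma}\label{lem:sandwich}
For fixed $\delta>0$, large $N$ and every $A$,
\[
\one\big(\lambda_1(A)\le E-\delta N^{-2/3}\big)-\big(1-f_0(A)\big)\le f_1(A)\le\one\big(\lambda_1(A)\le E\big)\,.
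\]
\end{lemma}

\begin{proof}
If $\lambda_1(A)>E$, then $\caN(A)\ge h(0)>1$, so $f_1(A)=0$. This proves the upper bound. For the lower bound, we may assume that $\lambda_1(A)\le E-\delta N^{-2/3}$ and $f_0(A)\ne0$. For $y<0$ we have $h(y)\le2|y|^{-1}(1+y^2)^{-1}$. Hence, by \eqref{eq:cutoff},
\[
\caN(A)\le\frac{2\eta N^{2/3}}\delta\,\eta\im\Tr G(A)\le\frac{2\eta N^{2/3}}\delta\,N\eta\,\Lambda(A)\le\frac{10}\delta N^{-1/300}\log N\le\frac12\,.
\]
Thus $f_1(A)=f_0(A)$.
\end{proof}

\section{Green Function Comparison and Proof of the Main Result}

The following estimate is proved in Section~\ref{sec:replacement}. It assumes nothing about the spectra of the two matrices.

\begin{proposition}[Green function comparison]\label{prop:comp}
Let $X$ be admissible, $u,v\in[0,K]^M$ and $f\in\{f_0,f_1\}$. Then
\[
\big|\E f(H(u,X))-\E f(H(v,\XG))\big|\le CR^{-2}\bigg(\sqrt N+\sum_{k=2}^3\Big|\sum_\alpha u_\alpha^k-\sum_\alpha v_\alpha^k\Big|\bigg)\,.
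\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ and $a$ be as in \eqref{eq:weights}, and put $H=H(u,X)$. Since $\sum_\alpha u_\alpha^2=N$, we have $a\le K$. H\"older's inequality gives $N\le M^{1/3}(Na)^{2/3}$, that is, $N/a^2\le M$. We may therefore choose $n=\lceil N/a^2\rceil$ in \eqref{eq:v}. Then $b=a+O(1/N)$, and
\[
\sum_\alpha v_\alpha^2=N=\sum_\alpha u_\alpha^2\,,\qquad \sum_\alpha v_\alpha^3=Nb=\sum_\alpha u_\alpha^3+O(1)\,.
\]
Proposition~\ref{prop:comp} yields
\begin{equation}\label{eq:matched}
\E f_\kappa(H)-\E f_\kappa(H_0)=O(N^{-0.06})\,,\qquad (\kappa=0,1)\,.
\end{equation}
By Lemma~\ref{lem:white} and \eqref{eq:cutoff}, $\E f_0(H_0)\to1$. Hence also $\E f_0(H)\to1$.

Let $P(t)$ and $P_0(t)$ be the distribution functions of $N^{2/3}\lambda_1(H)$ and $N^{2/3}\lambda_1(H_0)$. Apply Lemma~\ref{lem:sandwich} to both matrices, take expectations, and use \eqref{eq:matched} with $\kappa=1$. For every bounded sequence $(s_N)$ and every $\delta>0$, we obtain
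\[
P(s_N-\delta)\le P_0(s_N)+o(1)\,,\qquad P_0(s_N-\delta)\le P(s_N)+o(1)\,.
\]
Using the first inequality with $s_N+\delta$ in place of $s_N$, we get
\[
P_0(s_N-\delta)-o(1)\le P(s_N)\le P_0(s_N+\delta)+o(1)\,.
\]
Now take $s_N=(1+a)^{1/3}s$. By \eqref{eq:normal}, $P(s_N)$ is the probability in \eqref{eq:main}. Since $b-a\to0$ and $1+b\ge1$, \eqref{eq:johnstone} shows that all its limit points lie in $[F_1(s-\delta),F_1(s+\delta)]$. Letting $\delta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Choose an orthogonal matrix $O$ such that $O\Sigma O^*$ is diagonal. Then $Q=(OX)^*(O\Sigma O^*)(OX)$, and $OX$ has the same law as $X$. Theorem~\ref{thm:main} applies.
\end{proof}

\section{Rank-One Perturbations}

In this section and the next, we study the effect of adding one term $Y(t,x)$ to a deterministic matrix $A$. This term consists of a shift and a rank-one matrix.

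\subsection{Green function identities}

We begin with the shift. For complex $t$ with $|t|\le R$, let $G_t=(A-z-t/N)^{-1}$ and $G=G_0$. Since $|t|\|G\|/N\le1/2$, the identity $G_t-G=(t/N)\,G(1-tG/N)^{-1}G$ and \eqref{eq:ward} give
\begin{equation}\label{eq:shift}
|y^*(G_t-G)y'|\le\frac{2R}{N\eta}\big(\im y^*Gy\big)^{1/2}\big(\im y'^*Gy'\big)^{1/2}\,,\qquad (y,y'\in\R^N)\,.
\end{equation}
Taking coordinate vectors for $y$ and $y'$, and using $R/(N\eta)\to0$, we find
\begin{equation}\label{eq:shiftLambda}
\tfrac12\Lambda(A)\le\Lambda(A-t/N)\le2\Lambda(A)\,,\qquad (t\in[0,K])\,.
\end{equation}

\begin{lemma}\label{lem:identities}
Let $t\in[0,K]$ and $x\in\R^N$. Set $B=A-t/N$, $A'=A+Y(t,x)$ and $w=1+x^*G(B)x$. Then
\begin{align}
G(A')-G(B)&=-\frac t{1+tw}\,G(B)xx^*G(B)\,,\label{eq:SM}\\
\im\Tr\log(z-A')-\im\Tr\log(z-B)&=\im\log(1+tw)\,,\label{eq:logdet}\\
|m(A')-m(B)|&\le(N\eta)^{-1}\,.\label{eq:trace}
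\end{align}
\end{lemma}

\begin{proof}
We may assume $t>0$ and $x\ne0$, so that $\im w>0$. We have $A'=B+\sigma xx^*$ with $\sigma=t/(1+t)$, and
\[
1+\sigma(w-1)=\frac{1+tw}{1+t}\,.
\]
Thus \eqref{eq:SM} is the Sherman-Morrison formula. For $0\le\tau\le\sigma$,
\[
\frac{\dd}{\dd\tau}\Tr\log(z-B-\tau xx^*)=x^*G(B+\tau xx^*)x=\frac{w-1}{1+\tau(w-1)}\,.
\]
Integrating over $\tau$ gives \eqref{eq:logdet}. Finally, \eqref{eq:ward} gives $t\|G(B)x\|^2=\im(1+tw)/\eta$, so the right side of \eqref{eq:SM} has trace at most $1/\eta$ in modulus.
\end{proof}

\subsection{Size of the perturbation}

\begin{lemma}\label{lem:good}
Let $x$ be admissible and suppose that $|m(B)+1|\le2\Psi$. Then, with high probability,
\begin{equation}\label{eq:good}
|1+x^*G(B)x|\le3\Psi\,,\qquad \max_i|(G(B)x)_i|^2\le\Psi\Lambda(B)\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:ward},
\[
\frac{\|G(B)\|_{\HS}^2}{N^2}=\frac{\im m(B)}{N\eta}\le2N^{-0.02}\Psi^2\,,\qquad \frac{\|G(B)e_i\|^2}N\le\frac{\Lambda(B)}{N\eta}=N^{-0.02}\Psi\Lambda(B)\,.
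\]
The claim follows from \eqref{eq:whittle} with large $p$, Markov's inequality and a union bound.
\end{proof}

The next lemma takes the place of a local law. It says that a matrix far from the support of the cutoff is unlikely to enter it in one step.

\begin{lemma}\label{lem:bad}
Let $x$ be admissible, $t\in[0,K]$ and $\Lambda(A)>\Psi$. Then $f_0(A+Y(t,x))=0$ with high probability.
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lem:identities}. By \eqref{eq:cutoff}, it suffices to show that $\Lambda(A')\ge\Psi/4$ with high probability. If $|m(B)+1|>2\Psi$, then \eqref{eq:trace} gives $\Lambda(A')\ge|m(A')+1|\ge\Psi$ for every $x$. Otherwise, \eqref{eq:good} holds with high probability. On that event $|1+tw|\ge1/2$, so all entries of \eqref{eq:SM} are bounded by $2K\Psi\Lambda(B)\le\Lambda(B)/2$. By \eqref{eq:shiftLambda}, $\Lambda(A')\ge\Lambda(B)/2\ge\Psi/4$.
\end{proof}

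\section{The Replacement Scheme}\label{sec:replacement}

\subsection{One-step estimates}

Fix $f\in\{f_0,f_1\}$. The following two lemmas hold for every deterministic $A$. The first describes how one row acts as a function of its weight.

\begin{lemma}\label{lem:weight}
There are real numbers $\beta_0,\beta_2,\beta_3$, depending on $A$ and $f$ but not on $t$, such that $|\beta_2|+|\beta_3|\le CR^{-2}$ and
\[
\E f(A+Y(t,g))=\beta_0+\beta_2t^2+\beta_3t^3+O(R^{-4})\,,\qquad (t\in[0,K])\,.
\]
\end{lemma}

The second shows that the distribution of the row is irrelevant.

\begin{lemma}\label{lem:row}
For every admissible $x$ and $t\in[0,K]$,
\[
\big|\E f(A+Y(t,x))-\E f(A+Y(t,g))\big|\le CN^{-1/2}R^{-2}\,.
\]
\end{lemma}

The proofs are in Appendices~\ref{app:weight} and~\ref{app:row}. Note that $R^{-4}=N^{-1.12}$ is smaller than $N^{-1/2}R^{-2}=N^{-1.06}$. If $\Lambda(A)>\Psi$, all the expectations above are at most $N^{-2}$ by Lemma~\ref{lem:bad}, and both lemmas hold with $\beta_0=\beta_2=\beta_3=0$. In the appendices we may therefore assume
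\begin{equation}\label{eq:apriori}
\Lambda(A)\le\Psi\,.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:comp}}

\begin{proof}
Let $J(u)=\E f(H(u,\XG))$. Replace the rows of $X$ by Gaussian rows one at a time. At each step, condition on the other rows and apply Lemma~\ref{lem:row}. This gives
\begin{equation}\label{eq:step1}
|\E f(H(u,X))-J(u)|\le C\sqrt NR^{-2}\,.
\end{equation}

Next, let $U$ and $V$ be random vectors in $[0,K]^M$ whose $2M$ coordinates are independent of each other and of $\XG$. Replace $U_\alpha$ by $V_\alpha$ one index at a time. At step $\alpha$, condition on the sum $A$ of all terms in \eqref{eq:H} other than the $\alpha$-th, and apply Lemma~\ref{lem:weight}. Since $A$ is independent of $(U_\alpha,V_\alpha,g_\alpha)$, we obtain
\begin{equation}\label{eq:lindeberg}
|\E J(U)-\E J(V)|\le CR^{-2}\sum_\alpha\sum_{k=2}^3|\E U_\alpha^k-\E V_\alpha^k|+CNR^{-4}\,.
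\end{equation}
In particular, for deterministic $y,y'\in[0,K]^M$,
\begin{equation}\label{eq:lipschitz}
|J(y)-J(y')|\le CR^{-2}\sum_\alpha|y_\alpha-y'_\alpha|+CNR^{-4}\,.
\end{equation}

Now let the $U_\alpha$ be independent samples from $M^{-1}\sum_\alpha\delta_{u_\alpha}$, and let the $V_\alpha$ be independent samples from $M^{-1}\sum_\alpha\delta_{v_\alpha}$. Write $y^\downarrow$ for the decreasing rearrangement of $y$. Then
\[
\E\sum_\alpha|U^\downarrow_\alpha-u^\downarrow_\alpha|=\int_0^K\E\,\big|\#\{\alpha:U_\alpha>t\}-\#\{\alpha:u_\alpha>t\}\big|\,\dd t\le K\sqrt M\,,
\]
because the first count is binomial and the second is its mean. The function $J$ is symmetric, since the rows of $\XG$ are i.i.d. Hence \eqref{eq:lipschitz}, applied to $U^\downarrow$ and $u^\downarrow$, gives
\begin{equation}\label{eq:step2}
|\E J(U)-J(u)|\le C\sqrt NR^{-2}\,,
\end{equation}
and the same bound holds for $V$ and $v$. For these $U$ and $V$, we have
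\[
\sum_\alpha|\E U_\alpha^k-\E V_\alpha^k|=\Big|\sum_\alpha u_\alpha^k-\sum_\alpha v_\alpha^k\Big|\,.
\]
The proposition follows from \eqref{eq:step1}, \eqref{eq:lindeberg} and \eqref{eq:step2}.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:weight}}\label{app:weight}

We show that the change in $Z$ extends analytically in $t$ to a disc of radius $R$, and then apply Cauchy's estimate.

Assume \eqref{eq:apriori}, and let $G=G(A)$. By Lemma~\ref{lem:good}, the event
\[
\Omega=\Big\{|1+g^*Gg|\le3\Psi\,,\ \max_i|(Gg)_i|\le\Psi\Big\}
\]
holds with high probability. On $\Omega$, we have $\im y^*Gy\le3\Psi$ for $y\in\{e_1,\dots,e_N,g\}$. For $y,y'$ in this set and complex $|t|\le R$, \eqref{eq:shift} and $R\Psi=N^{-0.02}$ therefore give
\[
|y^*(G_t-G)y'|\le\frac{6R\Psi}{N\eta}\le\frac1{N\eta}\,.
\]
With $w_t=1+g^*G_tg$, it follows that
\[
|w_t|\le4\Psi\,,\qquad |(G_tg)_i|\le2\Psi\,,\qquad |N^{-1}\Tr G_t+1|\le2\Psi\,.
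\]
In particular, $|tw_t|\le4R\Psi\le1/2$. Hence the functions
\[
D(t)=G_t-G-\frac t{1+tw_t}\,G_tgg^*G_t\,,\qquad L(t)=\log(1+tw_t)-\int_0^t\Big(\frac1N\Tr G_\tau+1\Big)\dd\tau
\]
are holomorphic in $|t|<R$. In this disc they satisfy
\begin{equation}\label{eq:DL}
|D_{ij}(t)|\le\frac1{N\eta}+8R\Psi^2=\frac9{N\eta}\le\psi\,,\qquad |L(t)|\le CR\Psi\le1\,.
\end{equation}

Let now $t\in[0,K]$. We have $\frac{\dd}{\dd\tau}\Tr\log(z-A+\tau/N)=-N^{-1}\Tr G_\tau$. Together with Lemma~\ref{lem:identities} and \eqref{eq:count}, this shows that
\[
G(A+Y(t,g))-G(A)=D(t)\,,\qquad \caN(A+Y(t,g))-\caN(A)=\im L(t)+\eta\re\Tr D(t)\,.
\]
By \eqref{eq:DL}, each coordinate of $Z(A+Y(t,g))-Z(A)$ is thus the real part of a function that is holomorphic and bounded by $10$ in $|t|<R$. By Cauchy's estimate, its $k$-th derivative on $[0,K]$ is at most $CR^{-k}$ in modulus, for $1\le k\le4$. Since $\Phi_\kappa$ is tame, the function $\varphi(t)=f(A+Y(t,g))$ satisfies, on $\Omega$,
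\[
|\varphi^{(k)}(t)|\le CR^{-k}\,,\qquad (t\in[0,K]\,,\ 1\le k\le4)\,.
\]
Set $\beta_k=\E[\one_\Omega\,\varphi^{(k)}(0)]/k!$. Then $|\beta_2|+|\beta_3|\le CR^{-2}$. Taylor's theorem on $\Omega$ and the bound $0\le\varphi\le1$ off $\Omega$ give
\[
\E\varphi(t)=\beta_0+\beta_1t+\beta_2t^2+\beta_3t^3+O(R^{-4})\,.
\]

It remains to bound $\beta_1$. Since $\partial_tY(t,g)|_{t=0}=gg^*-1/N$, we have $\varphi'(0)=g^*Sg-N^{-1}\Tr S$, where $S$ is the gradient of $f$ at $A$. This matrix is deterministic, and $\|S\|_{\HS}\le N^C$ because $\Phi_\kappa$ is tame and $\|G\|\le1/\eta$. So $\varphi'(0)$ has mean zero and $\|\varphi'(0)\|_2\le N^C$. By the Cauchy-Schwarz inequality,
\[
|\beta_1|=|\E[\one_{\Omega^c}\varphi'(0)]|\le N^C\,\p(\Omega^c)^{1/2}\le R^{-4}\,.
\]
This proves the lemma. \qed

\section{Proof of Lemma~\ref{lem:row}}\label{app:row}

Assume \eqref{eq:apriori}. Let $B=A-t/N$ and $G=G(B)$, so that $\Lambda(B)\le2\Psi$ by \eqref{eq:shiftLambda}. Define
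\[
w=1+x^*Gx\,,\qquad w_{ij}=N\eta\,(Gx)_i(Gx)_j\,.
\]
Let $q$ be the real vector formed by the real and imaginary parts of $w$ and of all $w_{ij}$. By Lemma~\ref{lem:good} and $N\eta\Psi^2=1/R$, all coordinates of $q$ are bounded by $2/R$ with high probability.

\subsection{Reduction to monomials}

By Lemma~\ref{lem:identities} and \eqref{eq:count}, with $A'=A+Y(t,x)$,
\[
\frac{G_{ij}(A')-G_{ij}(B)}\psi=-\frac1{N\eta\psi}\,\frac{tw_{ij}}{1+tw}\,,\qquad
\caN(A')-\caN(B)=\im\log(1+tw)-\frac1N\sum_i\re\frac{tw_{ii}}{1+tw}\,.
\]
These formulas express $Z(A')-Z(B)$ as a deterministic function $\Delta(q)$. Regard the coordinates of $q$ as free variables in $[-1/(4K),1/(4K)]$, so that $|tw|\le1/2$. As $N\eta\psi\ge1$, each component of $\Delta$ is a function of at most four variables with bounded derivatives, or an average of such functions. Hence
\[
\Theta(q)=\Phi_\kappa\big(Z(B)+\Delta(q)\big)\,,\qquad\text{where } f=f_\kappa\,,
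\]
is tame. Moreover, $\Delta(q)=0$ if all coordinates of $q$ other than $\re w$ vanish.

Let $T$ be the Taylor polynomial of $\Theta$ of degree three at $0$. The absolute values of its coefficients sum to at most $C$, and the monomial $(\re w)^2$ does not occur in it. The remainder is at most $C\max_\nu|q_\nu|^4$. By \eqref{eq:pieces} below, $\|T(q)\|_2\le C$, so the exceptional event is negligible and
\[
\E f(A')=\E T(q)+O(R^{-4})\,.
\]
The polynomial $T$ does not depend on the law of $x$. It therefore suffices to prove the following claim: \emph{the expectation of every monomial in $q$ of degree at most three, other than $(\re w)^2$, is independent of the law of $x$ up to an error $O(N^{-1/2}R^{-2})$.}

\subsection{Moments of the quadratic forms}

Each coordinate $q_\nu$ is a constant plus $x^*Sx$, where $S=S^\nu$ is deterministic, real and symmetric. For $w$, the matrix $S$ is the real or imaginary part of $G$. For $w_{ij}$, it is the real or imaginary part of the matrix with entries $\frac12N\eta(G_{ik}G_{jl}+G_{il}G_{jk})$. Write
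\[
q_\nu=\E q_\nu+q_\nu^{\rm d}+q_\nu^{\rm o}\,,\qquad q_\nu^{\rm d}=\sum_kS_{kk}\Big(x_k^2-\frac1N\Big)\,,\qquad q_\nu^{\rm o}=\sum_{k\ne l}S_{kl}x_kx_l\,.
\]
The mean $\E q_\nu$ does not depend on the law of $x$.

From $|G_{kl}+\delta_{kl}|\le2\Psi$ we get $\sum_k|G_{ik}|^2\le CN\Psi^2$ and $\sum_k|G_{ik}G_{jk}|^2\le C(1+N\Psi^4)\le C$. Consequently,
\begin{equation}\label{eq:S}
|\E q_\nu|+\frac{\|S\|_{\HS}}N\le\frac CR\,,\qquad \max_{k,l}|S_{kl}|\le CN\eta\,,\qquad
\sum_kS_{kk}^2\le\begin{cases}CN&\text{if }q_\nu=\re w\,,\\ C(N\eta)^2&\text{otherwise}\,.\end{cases}
\end{equation}
For $q_\nu=\im w$, the last bound uses $|\im G_{kk}|\le2\Psi$ and $N\Psi^2\le(N\eta)^2$. Apply \eqref{eq:whittle} to the diagonal and off-diagonal parts of $S$. Since $\eta\le R^{-2}\le N^{-1/2}\le R^{-1}$, we obtain
\begin{equation}\label{eq:pieces}
|\E q_\nu|+\|q_\nu^{\rm d}\|_p+\|q_\nu^{\rm o}\|_p\le\frac{C_p}R\,,\qquad \|q_\nu^{\rm d}\|_p\le\begin{cases}C_pN^{-1/2}&\text{always}\,,\\ C_pR^{-2}&\text{if }q_\nu\ne\re w\,.\end{cases}
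\end{equation}

We now prove the claim. It is clear in degree at most one. Let $q_1,q_2,q_3$ denote arbitrary, possibly equal, coordinates of $q$.

In degree two, diagonal and off-diagonal parts are uncorrelated, so
\[
\E q_1q_2=\E q_1\,\E q_2+\frac2{N^2}\sum_{k\ne l}S^1_{kl}S^2_{kl}+\E q_1^{\rm d}q_2^{\rm d}\,.
\]
Only the last term depends on the law of $x$. By \eqref{eq:pieces}, it is $O(N^{-1/2}R^{-2})$ unless $q_1=q_2=\re w$.

In degree three, \eqref{eq:pieces} and H\"older's inequality show that deleting all diagonal parts from $\E q_1q_2q_3$ costs $O(N^{-1/2}R^{-2})$. Of the remaining terms, only $\E q_1^{\rm o}q_2^{\rm o}q_3^{\rm o}$ can depend on the law of $x$. Expand it as a sum over three pairs $\{k,l\}$ with $k\ne l$. A summand vanishes unless each of its indices occurs at least twice. Hence the three pairs either form a triangle or coincide. Triangles involve only second moments. By \eqref{eq:S}, coinciding pairs contribute at most
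\[
\frac C{N^3}\sum_{k\ne l}|S^1_{kl}S^2_{kl}S^3_{kl}|\le\frac C{N^3}\,N\eta\,\|S^2\|_{\HS}\|S^3\|_{\HS}\le C\eta R^{-2}\le CN^{-1/2}R^{-2}\,.
\]
This proves the claim and the lemma. \qed

\section{Proof of Lemma~\ref{lem:white}}\label{app:white}

Recall \eqref{eq:H0}. In this appendix, $X$ is the $n\times N$ Gaussian matrix with $W=X^*X$, and
\[
\zeta=r(r+z)\,,\qquad \caG=(W-\zeta)^{-1}\,,\qquad m=\frac1N\Tr\caG\,,\qquad \omega=rm+1\,.
\]
Then $1\le r\le C$, $n/N=(r-1)^2$, $G(H_0)=r\caG$ and $\omega=m(H_0)+1$.

\subsection{The trace}

Let $\partial_{\alpha i}$ denote the derivative with respect to $X_{\alpha i}$. We have $1+\zeta m=N^{-1}\sum_{\alpha,i}X_{\alpha i}(X\caG)_{\alpha i}$, and
\[
\partial_{\alpha i}(X\caG)_{\alpha i}=\caG_{ii}-(X\caG)_{\alpha i}^2-(X\caG X^*)_{\alpha\alpha}\caG_{ii}\,,\qquad \partial_{\alpha i}\overline\omega=-\frac{2r}N(X\overline\caG^{\,2})_{\alpha i}\,.
\]
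Gaussian integration by parts in $\E[(1+\zeta m)\overline\omega^2]$ therefore gives
\begin{equation}\label{eq:loop}
\E[\Pi\,\overline\omega^2]=-\frac1{N^2}\E\big[\overline\omega^2\Tr W\caG^2\big]-\frac{4r}{N^3}\E\big[\overline\omega\Tr W\caG\overline\caG^{\,2}\big]\,,
\end{equation}
where
\[
\Pi=(1+\zeta m)(1+m)-(r-1)^2m=\omega^2+rz\,m(1+m)\,.
\]
Since $\zeta m=(r+z)(\omega-1)$ and $\im z>0$,
\[
\Tr W\caG\overline\caG=\frac{N\im(\zeta m)}{r\eta}\le\frac{CN|\omega|}\eta\,.
\]
As $W\ge0$, this bounds $|\Tr W\caG^2|$, and it also bounds $\eta\,|\Tr W\caG\overline\caG^{\,2}|$. Hence \eqref{eq:loop} implies
\[
\E|\omega|^4\le C|z|\,\E\big(|\omega|^2+|\omega|^4\big)+\frac{C}{N\eta}\E|\omega|^3+\frac C{(N\eta)^2}\E|\omega|^2\,.
\]
We have $|z|\le CN^{-2/3}\le(N\eta)^{-2}$, so H\"older's inequality gives $\|\omega\|_4\le C/(N\eta)$. In particular, the event $\Xi=\{|\omega|\le\psi/2\}$ has probability $1-O(N^{-0.04})$.

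\subsection{The entries}

Write $G=G(H_0)$, and let $g$ be independent of $H_0$. On $\Xi$, \eqref{eq:ward} gives $N^{-1}\|G\|_{\HS}\le(\psi/(N\eta))^{1/2}=N^{-0.315}$. Conditionally on any $H_0$ in $\Xi$, \eqref{eq:whittle} shows that, with high probability,
\[
|g^*Gg+1-\omega|\le N^{-0.312}\,,\qquad \big|\|g\|^2-1\big|\le N^{-0.4}\,.
\]
These bounds imply $\big|g^*Gg/\|g\|^2+1\big|\le\psi$.

The law of $H_0$ is invariant under orthogonal conjugation. For a deterministic unit vector $y\in\R^N$, the pair $(\omega,y^*Gy)$ thus has the same law as $(\omega,g^*Gg/\|g\|^2)$. Hence, for every fixed $D$,
\[
\p\big(\Xi\cap\{|y^*Gy+1|>\psi\}\big)\le N^{-D}\,.
\]
Take a union bound over the vectors $e_i$ and $y_\pm=(e_i\pm e_j)/\sqrt2$ with $i\ne j$. Since $G_{ij}=\frac12(y_+^*Gy_+-y_-^*Gy_-)$, we conclude that $\p(\Lambda(H_0)>\psi)\le\p(\Xi^c)+o(1)\to0$. \qed

\begin{thebibliography}{99}

\bibitem{BPZ} Bao, Z., Pan, G., Zhou, W.: \emph{Universality for the Largest Eigenvalue of Sample Covariance Matrices with General Population}, Ann. Statist. \textbf{43}, 382-421 (2015).

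\bibitem{BH} Bourgade, P., Huang, J.: \emph{Loop Equations Characterize Random Matrix Statistics}, arXiv:2607.07617 (2026).

\bibitem{BMP} Bourgade, P., Mody, K., Pain, M.: \emph{Optimal Local Law and Central Limit Theorem for $\beta$-Ensembles}, arXiv:2103.06841 (2021).

\bibitem{Ch} Chatterjee, S.: \emph{A Simple Invariance Theorem}, arXiv:math/0508213 (2005).

\bibitem{CL} Chen, G., Lyu, X.: \emph{Tracy-Widom Law for Sample Covariance Matrices under Quadratic Form Concentration}, arXiv:2610.41416 (2026).

\bibitem{DY} Ding, X., Yang, F.: \emph{Tracy-Widom Distribution for Heterogeneous Gram Matrices with Applications in Signal Detection}, arXiv:2008.04166 (2020).

\bibitem{EK} El Karoui, N.: \emph{Tracy-Widom Limit for the Largest Eigenvalue of a Large Class of Complex Sample Covariance Matrices}, Ann. Probab. \textbf{35}, 663-714 (2007).

\bibitem{EYY} Erd\H{o}s, L., Yau, H.-T., Yin, J.: \emph{Rigidity of Eigenvalues of Generalized Wigner Matrices}, Adv. Math. \textbf{229}, 1435-1515 (2012).

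\bibitem{FJ} Fan, Z., Johnstone, I. M.: \emph{Tracy-Widom at Each Edge of Real Covariance and MANOVA Estimators}, arXiv:1707.02352 (2017).

\bibitem{Jo} Johnstone, I. M.: \emph{On the Distribution of the Largest Eigenvalue in Principal Components Analysis}, Ann. Statist. \textbf{29}, 295-327 (2001).

\bibitem{KX} Keating, D., Xu, J.: \emph{Airy Limit for $\beta$-Additions through Dunkl Operators}, arXiv:2411.12149 (2024).

\bibitem{KY} Knowles, A., Yin, J.: \emph{Anisotropic Local Laws for Random Matrices}, Probab. Theory Relat. Fields \textbf{169}, 257-352 (2017).

\bibitem{LS} Lee, J. O., Schnelli, K.: \emph{Tracy-Widom Distribution for the Largest Eigenvalue of Real Sample Covariance Matrices with General Population}, Ann. Appl. Probab. \textbf{26}, 3786-3839 (2016); arXiv:1409.4979.

\bibitem{MFM} Ma, R., Fan, Z., Misiakiewicz, T.: \emph{Tracy-Widom-Airy Statistics at Each Spectral Edge for Sample Covariance Matrices with Non-Linear Data}, arXiv:2612.21535 (2026).

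\bibitem{MYZ} Ma, Y., Yu, L., Zhou, W.: \emph{Sample Covariance Matrices under Quadratic-Form Concentration: An Anisotropic Local Law and Tracy-Widom Fluctuations at a Random Edge}, arXiv:2612.24223 (2026).

\bibitem{On} Onatski, A.: \emph{The Tracy-Widom Limit for the Largest Eigenvalues of Singular Complex Wishart Matrices}, Ann. Appl. Probab. \textbf{18}, 470-490 (2008).

\bibitem{PY} Pillai, N. S., Yin, J.: \emph{Universality of Covariance Matrices}, Ann. Appl. Probab. \textbf{24}, 935-1001 (2014).

\bibitem{TV} Tao, T., Vu, V.: \emph{Random Matrices: Universality of Local Eigenvalue Statistics}, Acta Math. \textbf{206}, 127-204 (2011).

\bibitem{TW} Tracy, C., Widom, H.: \emph{On Orthogonal and Symplectic Matrix Ensembles}, Commun. Math. Phys. \textbf{177}, 727-754 (1996).

\bibitem{Wh} Whittle, P.: \emph{Bounds for the Moments of Linear and Quadratic Forms in Independent Variables}, Theory Probab. Appl. \textbf{5}, 302-305 (1960).

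\end{thebibliography}

\end{document}
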